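\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\nin{\noindent}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Bc{{\mathcal B}}
\def\Hc{{\mathcal H}}
\def\Kc{{\mathcal K}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Tc{{\mathcal T}}
\def\Sf{{\mathfrak S}}
\def\ep{\varepsilon}
\def\wt{\widetilde}
\def\simto{\buildrel\sim\over\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Perverse sheaves on quotient singularities]
{Perverse Sheaves on Quotient Singularities and Mackey Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the category of perverse sheaves with integral or modular
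coefficients, constructible along the orbit type strata, on every
symplectic quotient singularity $V/G$, and more generally whenever no
two strata are adjacent in codimension one. If $G$ preserves a
non-degenerate quadratic form, it is the category of Mackey functors on
the stabilizer subgroups. In general it is a twisted form of that
category, with the same derived category. This extends to all finite
groups a theorem of Braden and Mautner on the symmetric products of the
plane. We also obtain the decomposition numbers of arbitrary quotient
singularities, and the stalks of the modular intersection complexes in
the orthogonal case.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bs\nin
Let $V$ be a complex vector space of dimension $n\ge1$, let
$G\subset{\rm GL}(V)$ be a finite group, and let $\pi:V\to X:=V/G$ be
the quotient map. Such quotients are the local models of complex
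$V$-manifolds, and in particular of symmetric products of manifolds.
Let $\Pc$ be the set of stabilizers $G_v$ $(v\in V)$. For $P\in\Pc$, set
$$d(P):=\dim_{\C}V^P,\quad V_P:=\{v\in V\mid G_v=P\},\quad
\Gamma_P:=N_G(P)/P.$$
The manifolds $X_P:=\pi(V_P)=V_P/\Gamma_P$ stratify $X$, and a
representation $L$ of $\Gamma_P$ gives a local system on $X_P$. With
rational coefficients its intersection complex is obtained by averaging:
$$\IC(X_P,L)=(\pi_*\Q_{V^P}\otimes L)^{\Gamma_P}[d(P)].$$
Averaging is also how Maxim, Saito and Sch\"urmann [MSS] define the
symmetric products of mixed Hodge modules, and it is the reason why
cohomology and intersection cohomology agree on the $V$-manifolds which
they study.

Over $\Z$, or in a characteristic dividing $|G|$, one cannot average.
The above formula is then false, and there are extensions between
intersection complexes with different supports. Stalks and decomposition
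numbers in this situation are hard to find in general, see [JMW], [Ju].
In this paper we describe the whole category. What replaces the
projector onto the invariants is the pair formed by restriction and
transfer, that is, a Mackey functor.

Let $A$ be a field or a principal ideal domain. Let $\Perv(X,A)$ be the
category of perverse sheaves of $A$-modules [BBD] which are
constructible with respect to the above stratification. Let
$\Mack(\Pc,A)$ be the category of Mackey functors [Dr] defined on the
subgroups in $\Pc$. An object $M$ consists of finitely generated
$A$-modules $M(G/P)$ together with restrictions, transfers and
conjugations satisfying the double coset formula, see (1.1). We will use
the following condition:

\ms\nin
$(C)$\quad $d(Q)\ge d(P)+2$ for any $Q\subsetneq P$ in $\Pc$.

\ms\nin
It holds if $G$ preserves a symplectic form, since all the $d(P)$ are
then even. It also holds if $V$ is the sum of two or more copies of a
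representation.

\ms\nin
{\bf Theorem~1.} {\it Assume $V=W\otimes_{\R}\C$ for a real
representation $W$. There is an exact and fully faithful functor
$$\Phi:\Mack(\Pc,A)\to\Perv(X,A),$$
whose essential image is stable under subquotients. It is an equivalence
if and only if $(C)$ holds. For $x\in X_P$, we have
$$\Hc^{-j}\Phi(M)_x=\wt H{}^P_j(S^W;M),$$
the reduced Bredon homology of the one-point compactification of $W$.
Conversely, $M(G/P)$ is the module of vanishing cycles of $\Phi(M)$ for
a non-degenerate invariant quadratic form centered at a point over $x$.}

\ms
This determines $\Perv(X,A)$ for
$X=({\mathfrak h}\oplus{\mathfrak h}^*)/G$, where ${\mathfrak h}$ is any
faithful representation. If $V$ is twice the regular representation,
every subgroup is a stabilizer. So the category of all Mackey functors
of any finite group is the category of perverse sheaves on a symplectic
singularity.

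Let $\ep_P$ be the orientation character of $\Gamma_P$ on $W^P$, and set
$\nu_P:=\sum_{g\in\Gamma_P}g$.

\ms\nin
{\bf Corollary~1.} {\it With the assumption of Theorem~$1$, let $k$ be a
field and $L$ a simple $k\Gamma_P$-module. The stalk of $\IC(X_P,L)$ at
a point of $X_Q$ is the complex
$$\nu_P\cdot\bigl(k[(G/Q)^P]\otimes\wt C_{\bullet}(S^{W^P};k)\otimes
\ep_P\otimes L\bigr),$$
where $\wt C_{\bullet}$ denotes the reduced chains of an equivariant
cell decomposition.}

\ms
For constant coefficients the answer can be read off from the real
points.

\ms\nin
{\bf Corollary~2.} {\it Let $W'\subset W$ be the open set of points whose
stabilizer has order prime to $p$. Then}
$$\IH^j(V/G,\F_p)\cong H^j(W'/G,\F_p)\quad(j\in\Z).$$

\ms
If $V$ has no real form, Mackey functors have to be twisted. A bounded
complex $E$ of projective Mackey functors has a fixed point complex
$E^P$ for each $P\in\Pc$, see (1.2). We call $E$ a {\it Moore complex of
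type $d$} if the homology of each $E^P$ is $A$-free and concentrated in
degree $d(P)$. This homology is a $\Gamma_P$-module, denoted by
$h_P(E)$. Let $\Mack_d(\Pc,A)$ be the category of $A$-linear
contravariant functors from the homotopy category of these complexes to
finitely generated $A$-modules. It is the module category of an algebra
which is free of finite rank over $A$, see (1.5--6). For $d=0$ it is
$\Mack(\Pc,A)$.

\ms\nin
{\bf Theorem~2.} {\it For any $V$, there is a canonical full subcategory
$\Perv^{\circ}(X,A)$ of $\Perv(X,A)$ which is stable under finite direct
sums and subquotients, contains $\IC(X_P,L)$ for any finitely generated
$A\Gamma_P$-module $L$, and admits equivalences
$$\Perv^{\circ}(X,A)\simeq\Mack_d(\Pc,A),\quad
D^b\Perv^{\circ}(X,A)\simeq D^b\Mack(\Pc,A).$$
We have $\Perv^{\circ}(X,A)=\Perv(X,A)$ if and only if $(C)$ holds. This
is the case for every symplectic quotient singularity.}

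\ms
Thus the abelian category depends only on $G$, $\Pc$ and $d$, and its
derived category only on $G$ and $\Pc$. The abelian category does not
change if we add to $V$ the complexification of a real representation
with stabilizers in $\Pc$, see (1.6). The twist cannot be removed in
general, see Remark~(3.5).

Let $\Oc$ be a complete discrete valuation ring with residue field $k$
and fraction field $F$ of characteristic 0, both being splitting fields
for all the $\Gamma_P$. For an irreducible representation $\chi$ of
$\Gamma_P$ over $F$ and a simple $k\Gamma_Q$-module $L$, the
decomposition number $[\IC(X_P,\chi):\IC(X_Q,L)]$ is the multiplicity of
the second complex in the reduction of a torsion-free integral form of
the first, see [Ju].

\ms\nin
{\bf Corollary~3.} {\it For any $V$, the indecomposable Moore complexes
$E_{Q,L}$ of type $d$ over $\Oc$ are indexed by the conjugacy classes of
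the above pairs $(Q,L)$, and
$$[\IC(X_P,\chi):\IC(X_Q,L)]=
\dim_F\Hom_{\Gamma_P}\bigl(h_P(E_{Q,L})\otimes F,\chi\bigr).$$
If $V=W\otimes_{\R}\C$, the nonzero modules among the
$h_1(E_{Q,L})\otimes\ep_1$ are the indecomposable direct factors of the
permutation modules $\Oc[G/P]$ $(P\in\Pc)$, each occurring once.}

\ms
The closest earlier result is due to Braden and Mautner [BM]. For the
symmetric products of $\C^2$ and field coefficients, they identified
$\Perv(X,A)$ with the modules over their Hilbert--Schur algebra, using
the Hilbert--Chow resolution. We recover this in (3.4). As in [BM], we
construct projective objects representing exact functors of
Morse-theoretic nature, an approach which goes back to [MV]. Most
quotient singularities have no semismall resolution, and we build these
objects from the Burnside category and a Milnor fiber instead.
Decomposition numbers for Kleinian singularities were computed by
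Juteau [Ju].

On the algebraic side, the simple Mackey functors and the relation
between projective ones and trivial source modules are due to Th\'evenaz
and Webb, see [TW]. Moore complexes are a linear version of the Moore
spaces of Yal\c{c}\i n [Ya] and of the slice spheres of Wilson [Wi], see
also [Ml]. Wilson describes slices of equivariant spectra by twisted
Mackey functors, in analogy with perverse sheaves.
Proposition~(1.7) is a linear analogue of the equivariant suspension
theorem, see [Le]. The sheaves in (2.1) come from Bredon cohomology
[Br], [Ho], see also [AMN].

When $(C)$ fails, we do not describe the objects outside
$\Perv^{\circ}(X,A)$. For reflection representations of Weyl groups the
full category was described by Kapranov and Schechtman [KS]. Note also
that our results are topological, and involve no Hodge filtration.

\ms
Section~1 contains the algebra of Moore complexes. In Section~2 we show
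that they represent vanishing cycle functors, and deduce Theorems~1
and~2. In Section~3 we prove the corollaries and return to symmetric
products.

\bs\bs
\centerline{\bf 1. Mackey functors and Moore complexes}

\bs\nin
{\bf 1.1.~The Burnside category.}
The set $\Pc$ contains $G$ and $1$, and is stable under conjugation. It
is stable under intersection, since $G_v\cap G_w=G_{v+tw}$ for general
$t$. Call a finite $G$-set {\it admissible} if its stabilizers belong to
$\Pc$. Fiber products of admissible sets are admissible.

Let $\Bc$ be the category whose objects are the admissible sets, where
$\Bc(S,S')$ is the free $A$-module on the isomorphism classes of
diagrams of $G$-maps
$$S\leftarrow U\to S'$$
with $U$ admissible and transitive. A non-transitive $U$ stands for the
sum of its orbits, and composition is given by fiber product. The
cartesian product makes $\Bc$ a rigid tensor category in which each
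object is its own dual.

Following [Li], a {\it Mackey functor} is an $A$-linear contravariant
functor $M$ from $\Bc$ to finitely generated $A$-modules. A $G$-map
$S\to S'$ induces a restriction $M(S')\to M(S)$ and a transfer
$M(S)\to M(S')$. Set $[S]:=\Bc(-,S)$, so that $\Hom([S],M)=M(S)$. Mackey
functors are the finitely generated modules over
$\End(\bigoplus_P[G/P])$, which is a finite $A$-algebra. The projective
ones are the direct factors of the $[S]$.

Let $\Kc$ be the homotopy category of bounded complexes of projective
Mackey functors. It is a rigid tensor category with unit $[pt]$, and the
dual of $E$ is denoted by $E^{\vee}$. Its objects are indexed
homologically. For a bounded complex $N$ of Mackey functors,
$\Hom(E,N)$ means the module of homotopy classes of chain maps. For a
Mackey functor $M$, we write $M(E)$ for the cochain complex with terms
$\Hom(E_j,M)$.

\ms\nin
{\bf 1.2.~Fixed points.}
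For $P\in\Pc$, taking the $P$-fixed points of the diagrams in (1.1)
gives a tensor functor $S\mapsto A[S^P]$ from $\Bc$ to
$A\Gamma_P$-modules. Its extension to $\Kc$ is denoted by
$E\mapsto E^P$.

A basis of $[S](G/P)$ is given by the $P$-conjugacy classes of pairs
$(Q,s)$ with $Q\in\Pc$, $Q\subset P$ and $s\in S^Q$. Hence
$$[S](G/P)=\bigoplus_{(Q)}A[S^Q/N_P(Q)],
\leqno(1.2.1)$$
where $(Q)$ runs over the $P$-conjugacy classes of such subgroups. This
decomposition is functorial for $G$-maps of $S$. The terms with $Q\ne P$
form the submodule generated by the transfers from smaller subgroups. So
$E^P$ is obtained by applying termwise the right exact functor
$$M\mapsto\overline M(P):=M(G/P)\Big/\sum_{Q\subsetneq P}
{\rm Im}\bigl(M(G/Q)\to M(G/P)\bigr).$$
In particular we have a projection $E(G/P)\to E^P$. Considering a
minimal $P$ with $M(G/P)\ne0$, we get
$$M=0\iff\overline M(P)=0\ \hbox{ for all }P\in\Pc.
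\leqno(1.2.2)$$

\ms\nin
{\bf Lemma~1.3.} {\it Let $E\in\Kc$, and assume $H_j(E^P)=0$ for all
$j<m$ and all $P\in\Pc$. Then $E$ is the direct sum of a contractible
complex and a complex concentrated in degrees $\ge m$.}

\ms\nin
{\it Proof.} Let $E_a$ be the lowest nonzero term. If $a<m$, the
cokernel of $E_{a+1}\to E_a$ vanishes by right exactness and (1.2.2).
Since $E_a$ is projective, we can split off the contractible complex
$E_a\to E_a$. We conclude by induction.

\ms\nin
{\bf 1.4.~Moore complexes.}
For a conjugation invariant function $c:\Pc\to\Z$, let
$\Tc_c\subset\Kc$ be the full subcategory of Moore complexes of type
$c$. For $E\in\Tc_c$, the complex $E^P$ is homotopy equivalent over $A$
to $h_P(E)[c(P)]$. Therefore
$$\Tc_c\otimes\Tc_{c'}\subset\Tc_{c+c'},\quad
(\Tc_c)^{\vee}=\Tc_{-c}.$$
Applying Lemma~(1.3) to a complex and then to its dual, we see that
$\Tc_0$ consists, up to isomorphism, of the projective Mackey functors
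placed in degree 0.

We say that $C\in\Tc_c$ is {\it faithful} if $h_P(C)\ne0$ for all $P$.

\ms\nin
{\bf Proposition~1.5.} {\it Let $C\in\Tc_c$ be faithful, and set
$T:=\bigoplus_{P\in\Pc}[G/P]\otimes C$.

{\rm (i)} The algebra $\End(T)$ is free of finite rank over $A$, and
$\Tc_c$ consists of the direct factors of finite sums of copies of $T$.
So $\Mack_c(\Pc,A)$ is the category of finitely generated right
$\End(T)$-modules.

{\rm (ii)} We have $D^b\Mack_c(\Pc,A)\simeq D^b\Mack(\Pc,A)$.

{\rm (iii)} If every $h_P(C)$ has rank one, then $C$ is invertible, and
tensoring with $C$ gives an equivalence $\Tc_{c'}\simeq\Tc_{c'+c}$ for
any $c'$.}

\ms\nin
{\it Proof.} For $E,E'\in\Tc_c$ we have $E^{\vee}\otimes E'\in\Tc_0$.
Evaluating at $pt$, we see that $\Hom(E,E'[i])$ vanishes for $i\ne0$,
and is free of finite rank for $i=0$.

The evaluation $C^{\vee}\otimes C\to[pt]$ is a morphism in $\Tc_0$, that
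is, a morphism of projective Mackey functors. It is surjective on all
fixed points, since $C$ is faithful. By (1.2.2) it is surjective, and
hence split. So any $E\in\Kc$ is a direct factor of
$(E\otimes C^{\vee})\otimes C$. If $E\in\Tc_c$, then
$E\otimes C^{\vee}$ is a direct factor of some $[S]$. This proves (i).

For general $E$, the same splitting shows that $T$ generates $\Kc$ as a
thick subcategory. Together with $\Hom(T,T[i])=0$ $(i\ne0)$, this means
that $T$ is a tilting complex. By Rickard's theorem [Ri], if a
noetherian ring has a tilting complex with noetherian endomorphism ring,
the two rings have equivalent bounded derived categories of finitely
generated modules. This gives (ii).

In case (iii), the kernel of the evaluation is a direct factor with no
fixed points. So it vanishes by (1.2.2).

\ms\nin
{\bf 1.6.~Spheres and Milnor fibers.}
A finite $G$-CW pair $(Y,Y')$ with stabilizers in $\Pc$ has a cellular
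complex $C(Y,Y')\in\Kc$. Its term of degree $j$ is $[S_j]$, where $S_j$
is the set of $j$-cells not in $Y'$, and $C(Y,Y')^P$ is the usual
cellular complex of $(Y^P,Y'^P)$. We use the same notation for pairs of
$G$-stable semialgebraic sets, which have finite models by equivariant
triangulation.

Let $W$ be a real representation with stabilizers in $\Pc$. Then
$$\Sigma_W:=C(W,W\setminus\{0\})$$
is a Moore complex of type $d_W(P):=\dim_{\R}W^P$ with all ranks equal
to one. So Proposition~(1.5) gives
$$\Mack_c(\Pc,A)\simeq\Mack_{c+d_W}(\Pc,A).
\leqno(1.6.1)$$
Note that $\Sigma_V$ has type $2d$.

To get a complex of type $d$, choose a $G$-invariant homogeneous
polynomial $f$ on $V$ of degree $e\ge2$ with no critical point other
than 0. It exists by Bertini's theorem, since the invariants
$\prod_{g\in G}(\ell\circ g)^2$ $(\ell\in V^*)$ have no common zero
other than 0. Set
$$V_-:=\{\re f<0\},\quad C_f:=C(V,V_-).$$
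For $w\in V^P$, the form $df_w$ is $P$-invariant, so it is determined by
its restriction to $V^P$. Hence $f|_{V^P}$ also has no critical point
other than 0. The set $V_-^P$ is the product of a half-plane and the
Milnor fiber of $f|_{V^P}$. By [Mi], the homology of $(V^P,V_-^P)$ is
free of rank $(e-1)^{d(P)}$ and concentrated in degree $d(P)$. This also
holds if $d(P)=0$. Thus $C_f$ is a faithful Moore complex of type $d$.

If $V=W\otimes_{\R}\C$, we can take for $f$ the complexification of an
invariant positive definite form on $W$. Then $(V,V_-)$ retracts onto
$(iW,iW\setminus\{0\})$, and $C_f=\Sigma_W$.

\ms\nin
{\bf Proposition~1.7.} {\it Let $E\in\Tc_d$ and $P\in\Pc$. The
projection induces an isomorphism
$$H_j\bigl(E(G/P)\bigr)\simto H_j(E^P)$$
for $j\le d(P)$, and also for $j=d(P)+1$ if $(C)$ holds.}

\ms\nin
{\it Proof.} Restricting all actions to $P$, we may assume $P=G$. Set
$m:=d(G)$, which is the minimum of $d$. Let $r=2$ if $(C)$ holds, and
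$r=1$ otherwise. Let $V'$ be the $G$-stable complement of $V^G$. We have
a distinguished triangle
$$D\to[pt]\to\Sigma_{V'}\to{}\quad\hbox{with}\quad
D:=C(V'\setminus\{0\},\emptyset).$$
The complex $(E\otimes D)^Q$ vanishes for $Q=G$, and has homology only
in degrees $\ge m+r$ for $Q\ne G$. By Lemma~(1.3) we get
$$H_j\bigl(E(pt)\bigr)\simto H_j\bigl((E\otimes\Sigma_{V'})(pt)\bigr)
\quad(j<m+r).
\leqno(1.7.1)$$

By the same lemma we may assume that $E$ is concentrated in degrees
$\ge m$. Lifting a basis of $h_G(E)$ to $E_m(pt)$, we get a morphism
$$E':=[pt]^{\oplus\mu}[m]\to E,$$
which is a quasi-isomorphism on $G$-fixed points. Let $E''$ be its cone.
For $Q\ne G$, the homology of $E''^Q$ lies in degrees $\ge m+1$, and
that of $\Sigma_{V'}^Q$ in degrees $\ge2$. So Lemma~(1.3), applied to
$E''\otimes\Sigma_{V'}$, gives
$$H_j\bigl((E'\otimes\Sigma_{V'})(pt)\bigr)\simto
H_j\bigl((E\otimes\Sigma_{V'})(pt)\bigr)\quad(j\le m+1).
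\leqno(1.7.2)$$

The morphisms inducing (1.7.1--2) are quasi-isomorphisms on $G$-fixed
points. It is therefore enough to show that
$\Sigma_{V'}(pt)\to\Sigma_{V'}^G=A$ is bijective on $H_0$ and $H_1$. By
(1.2.1), its kernel is the direct sum of the chain complexes of the
pairs
$$\bigl(V'^Q/N_G(Q),\,(V'^Q\setminus\{0\})/N_G(Q)\bigr)\quad(Q\ne G).$$
Since $V'^Q$ is a nonzero complex vector space, the first space is
contractible, and the second is nonempty and connected. So $H_0$ and
$H_1$ of these pairs vanish, and the proposition follows.

\bs\bs
\centerline{\bf 2. Perverse sheaves and vanishing cycles}

\bs\nin
{\bf 2.1.~The sheaf of a Mackey functor.}
Let $i_P:X_P\to X$ be the inclusion. Consider the bounded complexes $K$
on $X$ whose cohomology sheaves are locally constant along the strata,
with finitely generated stalks. We write $K\in{}^pD^{\ge m}$ if
$\Hc^ji_P^!K=0$ for $j<m-d(P)$ and all $P$. Such a complex is perverse
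if $K\in{}^pD^{\ge0}$ and $\Hc^ji_P^*K=0$ for $j>-d(P)$. Morphisms are
taken in the derived category of all sheaves of $A$-modules.

Let $M$ be a Mackey functor. If $y\in X$ is close to $x$, sending each
point of $\pi^{-1}(y)$ to the nearest point of $\pi^{-1}(x)$ is a
$G$-map. The corresponding restrictions define a constructible sheaf
$\wt M$ with
$$\wt M_x=M(\pi^{-1}(x)).$$
The functor $M\mapsto\wt M$ is exact, and we apply it termwise to
complexes. The pull-back of $\wt M$ to $V_P$ is the constant sheaf with
stalk $M(G/P)$.

Let $U'\subset U$ be $G$-stable open semialgebraic subsets of $V$. For a
bounded complex $N$ of Mackey functors, we have isomorphisms
$$H^i(U/G,U'/G;\wt N)=\Hom\bigl(C(U,U'),N[i]\bigr),
\leqno(2.1.1)$$
which are functorial in $N$. This is the usual comparison of Bredon
cohomology with sheaf cohomology on the orbit space, see [Br], [Ho]. We
recall why it is functorial for complexes. The singular simplices of $U$
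have stabilizers in $\Pc$. Taking the product of the values of $M$ on
their orbits, we get the equivariant singular cochains, which form a
complex of presheaves on $X$ depending functorially on $M$. Its
sheafification is a flabby resolution of $\wt M$, since each orbit has
arbitrarily small neighborhoods which equivariantly deformation retract
onto it. By barycentric subdivision, sheafification does not change the
cohomology of sections. Finally, singular and cellular equivariant
chains are homotopy equivalent, independently of $M$.

\ms\nin
{\bf Proposition~2.2.} {\it For $E\in\Tc_d$ and a Mackey functor $M$,
let $M_E$ be the complex of Mackey functors
$S\mapsto M([S]\otimes E^{\vee})$. Then $\wt{M_E}$ is perverse. In
particular, $\wt E$ is perverse.}

\ms\nin
{\it Proof.} If $(G/P)^Q\ne\emptyset$, then $d(Q)\ge d(P)$. So, by
Lemma~(1.3), the complex $[G/P]\otimes E'$ can be represented in degrees
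$\ge d(P)$ for any $E'\in\Tc_d$.

The stalk at $x\in X_P$ is $M(([G/P]\otimes E)^{\vee})$. Hence it has no
cohomology in degrees $>-d(P)$. If $U$ is a union of small balls around
the points of $\pi^{-1}(x)$, then
$C(U,U\setminus\pi^{-1}(x))=[G/P]\otimes\Sigma_V$. By (2.1.1), the local
cohomology at $x$ is computed by
$$M\bigl([G/P]\otimes\Sigma_V\otimes E^{\vee}\bigr).$$
Since $\Sigma_V\otimes E^{\vee}\in\Tc_d$, it vanishes in degrees
$<d(P)$. This is the required condition on $i_P^!$, as $X_P$ has real
dimension $2d(P)$. For the last assertion, take $M=[pt]$, so that
$M_E=E$.

\ms\nin
{\bf 2.3.~Vanishing cycles.}
Fix $f$ as in (1.6). For each $P\in\Pc$, choose $v\in V_P$ and an open
ball $B$ with center $v$, for an invariant metric, such that
$gB\cap B=\emptyset$ for $g\notin P$. Then $B/P$ is a neighborhood of
$x:=\pi(v)$, and $w\mapsto f(w-v)$ defines a holomorphic function $f_x$
on it. Set $Z:=\{\re f_x\ge0\}\subset B/P$, and
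$$\Psi_P^i(K):=H^i_Z(B/P,K)=\Hom(A_Z,K[i]),$$
where $A_Z$ is the constant sheaf on $Z$ extended by zero. We have
$$\Psi^i_P(K)=0\quad\hbox{if $K$ is perverse and $i\ne0$.}
\leqno(2.3.1)$$
Indeed, $Z$ and the strata are conical around $x$. So $\Psi_P^i(K)$ is
the $i$-th cohomology of the stalk at $x$ of
$(\R\Gamma_ZK)|_{f_x^{-1}(0)}$. This is the vanishing cycle complex,
shifted so that it is perverse whenever $K$ is, see [Sc], Lemma~1.3.2
and Th.~6.0.2. Near any $w\ne v$, the function $f(\,\cdot-v)$ is a
$G_w$-invariant submersion. It is thus equivariantly a projection onto a
disc, and the strata are products with this disc. Hence the vanishing
cycle complex is supported at $x$, and (2.3.1) follows.

In particular $\Psi_P^0$ is exact on perverse sheaves, and
$\Psi^i_P(K)=0$ for $K\in{}^pD^{\ge m}$ and $i<m$.

Set $E_P:=[G/P]\otimes C_f\in\Tc_d$. The inverse image in $V$ of the
pair $(B/P,(B/P)\setminus Z)$ is equivariantly homeomorphic to
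$G/P\times(V,V_-)$. So (2.1.1) gives
$$\Hom(E_P,N[i])\simto\Psi_P^i(\wt N).
\leqno(2.3.2)$$
The identity of $E_P$ corresponds to a morphism $u:A_Z\to\wt E_P$.
Composition with $u$ defines
$$\theta_K:\Hom(\wt E_P,K)\to\Psi^0_P(K).$$
By functoriality, (2.3.2) for $i=0$ is the composition
$$\Hom(E_P,N)\to\Hom(\wt E_P,\wt N)
\buildrel\theta\over\longrightarrow\Psi^0_P(\wt N).
\leqno(2.3.3)$$

\ms\nin
{\bf Lemma~2.4.} {\it Let $Q\in\Pc$, let $\rho:V_Q\to X$ be the
restriction of $\pi$, and let $J$ be a finitely generated $A$-module.
Set $K:=\R\rho_*J[d(Q)]$. Then $\theta_K$ is injective. If $(C)$ holds,
it is bijective, and $\Hom(\wt E_P,K[1])=0$.}

\ms\nin
{\it Proof.} Write $E=E_P$ and $q=d(Q)$. Let $N$ be the Mackey functor
$S\mapsto\Hom_A(A[S^Q],J)$ shifted by $[q]$. Then
$$\wt N=\pi_*J_{V^Q}[q],\quad\Hom(E,N)=\Hom_A(h_Q(E),J).
\leqno(2.4.1)$$
By adjunction, $\Hom(\wt E,K[i])$ is the module of morphisms from the
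constant complex $E(G/Q)$ to $J[q+i]$ on the connected manifold $V_Q$.
By Proposition~(1.7), the lowest homology of $E(G/Q)$ is $h_Q(E)$, in
degree $q$. So the restriction morphism $b:\wt N\to K$ induces a
bijection
$$\Hom(E,N)\simto\Hom(\wt E,K).$$
By (2.3.3), this identifies $\theta_K$ with $\Psi^0_P(b)$.

For $Q'\supsetneq Q$, the exceptional restriction of $J_{V^Q}[q]$ to
$V_{Q'}$ is concentrated in degree $q-2d(Q')$. Hence
${\rm Cone}(b)[-1]$ belongs to ${}^pD^{\ge1}$, and to ${}^pD^{\ge2}$ if
$(C)$ holds. By (2.3.1), $\Psi_P^0(b)$ is injective in the first case
and bijective in the second.

If $(C)$ holds, then $H_{q+1}(E(G/Q))=0$ by Proposition~(1.7). Since
$h_Q(E)$ is free, we get
$$\Hom(\wt E,K[1])=H^1\bigl(V_Q,\Hom_A(h_Q(E),J)\bigr).$$
This vanishes, because $V_Q$ is the complement in $V^Q$ of finitely many
complex subspaces of codimension at least 2, and is simply connected.

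\ms\nin
{\bf Proposition~2.5.} {\it For any $K\in\Perv(X,A)$, the map $\theta_K$
is injective. If $(C)$ holds, it is bijective.}

\ms\nin
{\it Proof.} Let $a:\wt E_P\to K$ be nonzero. We have to show
$a\circ u\ne0$. Since $\Psi_P^0$ is exact, we may replace $K$ by the
image of $a$. Let $X_Q$ be a stratum which is open in the support of
$K$, so that $i_Q^*K=L[d(Q)]$ for a nonzero local system $L$. As $a$ is
surjective, $L$ is a quotient of $\Hc^{-d(Q)}i_Q^*\wt E_P$. So its
pull-back to $V_Q$ is a constant sheaf $J$, and $\rho^*a\ne0$. By
adjunction, the composition
$$\wt E_P\buildrel a\over\longrightarrow K\to\R\rho_*J[d(Q)]$$
is nonzero. By Lemma~(2.4), it remains nonzero after composing with $u$.
This proves the injectivity.

Let $\Delta$ be the cone of $u$. We have exact sequences
$$\Psi^{i-1}_P(K)\to\Hom(\Delta,K[i])\to\Hom(\wt E_P,K[i])\to
\Psi_P^i(K)\to\Hom(\Delta,K[i+1]).$$
The injectivity implies $\Hom(\Delta,K[i])=0$ for $K$ perverse and
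$i\le0$. Consider the condition
$$\Hom(\Delta,K[1])=0.
\leqno(2.5.1)$$
It is stable under extensions, and so holds for all
$K\in{}^pD^{\ge1}$. It implies the surjectivity of $\theta_K$. Assuming
$(C)$, we show that it holds for all $K\in{}^pD^{\ge0}$.

Such a $K$ is an iterated extension of the complexes
$\R i_{Q*}i_Q^!K$. By truncation we may assume $K=\R i_{Q*}L[d(Q)]$ for
a local system $L$ on $X_Q$. Since $V_Q$ is simply connected, the
pull-back of $L$ to $V_Q$ is a constant sheaf $J$, and $L$ embeds into
the direct image of $J$. If $L'$ is the quotient, we get a distinguished
triangle
$$\R i_{Q*}L'[d(Q)-1]\to K\to\R\rho_*J[d(Q)]\to{}.$$
The first term belongs to ${}^pD^{\ge1}$, and the third satisfies
(2.5.1) by Lemma~(2.4). So $K$ satisfies (2.5.1), and the proposition is
proved.

\ms\nin
{\bf 2.6.~Proof of Theorem~2.}
Let $\Perv^{\circ}(X,A)$ consist of the perverse sheaves $K$ such that
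$\theta_K$ is bijective for every $P$. It is stable under finite direct
sums. By Proposition~(2.5), only the surjectivity has to be checked. So
it is stable under quotients by the exactness of $\Psi_P^0$. It is also
stable under subobjects. Indeed, let $K'\subset K$. If
$\theta_K(a)\in\Psi_P^0(K')$, then $a$ factors through $K'$ by the
injectivity of $\theta_{K/K'}$.

Let $N$ be a bounded complex of Mackey functors with $\wt N$ perverse.
By (2.3.3) and Proposition~(2.5), we have $\wt N\in\Perv^{\circ}(X,A)$,
and
$$\Hom(E,N)\simto\Hom(\wt E,\wt N)
\leqno(2.6.1)$$
for $E=E_P$. This extends to all $E\in\Tc_d$ by Proposition~(1.5)(i).
Set $T:=\bigoplus_PE_P$. By Proposition~(2.2) we get
$\wt T\in\Perv^{\circ}(X,A)$ and $\End(\wt T)=\End(T)$.

On $\Perv^{\circ}(X,A)$, the functor $\Hom(\wt T,-)=\bigoplus_P\Psi^0_P$
is exact and has finitely generated values. It kills no nonzero object
$K$. Indeed, if $X_P$ is open in the support of $K$, then $K$ is locally
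along $X_P$ of the form $J_{X_P}[d(P)]$, and
$$\Psi_P^0(K)=\Hom_A(h_P(C_f),J)\ne0.$$
Hence generators of $\Hom(\wt T,K)$ define a surjection
$\wt T^{\oplus m}\to K$. So $\wt T$ is a projective generator, and
$\Perv^{\circ}(X,A)$ is equivalent to the category of finitely generated
right $\End(T)$-modules. Both equivalences now follow from
Proposition~(1.5). We also see that $\Perv^{\circ}(X,A)$ consists of the
quotients of the $\wt E$ with $E\in\Tc_d$. So it is independent of the
choices made in (2.3).

For an $A\Gamma_P$-module $L$, the perverse sheaf $\pi_*L_{V^P}[d(P)]$
is the intermediate extension of its restriction to $X_P$, since $\pi$
is finite. It contains $\IC(X_P,L)$, and it is of the form $\wt N$ by
(2.4.1). Thus $\IC(X_P,L)\in\Perv^{\circ}(X,A)$.

If $(C)$ holds, then $\Perv^{\circ}(X,A)=\Perv(X,A)$ by
Proposition~(2.5). If $(C)$ fails, some $V_Q$ is disjoint from a
hyperplane of $V^Q$, and $\pi_1(V_Q)$ surjects onto $\Z$. There is then
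a local system on $X_Q$ whose pull-back to $V_Q$ is not constant. As in
the proof of Proposition~(2.5), its intermediate extension is not a
quotient of any $\wt E$. This completes the proof of Theorem~2.

\ms\nin
{\bf 2.7.~Proof of Theorem~1.}
Take $f$ quadratic as in (1.6), so that $C:=C_f=\Sigma_W$ is invertible.
By (2.6) and (1.6.1), we have an equivalence
$$\Perv^{\circ}(X,A)\simto\Mack(\Pc,A),\quad
K\mapsto\bigl(S\mapsto\Hom(\wt{[S]\otimes C},K)\bigr).
\leqno(2.7.1)$$
The value at $G/P$ is the module of vanishing cycles $\Psi^0_P(K)$.

Set $\Phi(M):=\wt{M_C}$. It belongs to $\Perv^{\circ}(X,A)$ by
Proposition~(2.2) and (2.6). By (2.6.1) we have, functorially in
$S\in\Bc$ and in $M$,
$$\Hom\bigl(\wt{[S]\otimes C},\Phi(M)\bigr)=
H^0M([S]\otimes C\otimes C^{\vee})=M(S).$$
So $\Phi$ is a quasi-inverse of (2.7.1).

The stalk of $\Phi(M)$ on $X_P$ is $M([G/P]\otimes C^{\vee})$. Its term
of cohomological degree $-j$ is $M(G/P\times S_j)$, where $S_j$ is the
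set of $j$-cells of $S^W$ other than the base point, and its
differential is given by transfers. This is by definition the reduced
Bredon chain complex of the $P$-space $S^W$. So Theorem~1 follows from
Theorem~2.

\bs\bs
\centerline{\bf 3. Intersection complexes and decomposition numbers}

\bs\nin
{\bf 3.1.~Proof of Corollary~1.}
Set $L':=\ep_P\otimes L$. As in [TW], consider the Mackey functor
$$M(S):=\nu_P\cdot\Hom_k(k[S^P],L').$$
Its value at $G/P$ is the simple $\Gamma_P$-module $L'$. The points of
$S^P$ correspond to the $G$-maps $G/P\to S$. The module $M(S)$ is
spanned by the transfers along these maps, and its elements are detected
by the restrictions along them. Hence any nonzero subfunctor contains
$M(G/P)$, and is equal to $M$. So $M$ is simple, and $\Phi(M)$ is a
simple perverse sheaf by Theorem~1.

By (2.7), its stalk at $x\in X$ is
$$\nu_P\cdot\bigl(k[\pi^{-1}(x)^P]\otimes\Sigma_W^P\otimes L'\bigr).
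\leqno(3.1.1)$$
This vanishes outside the closure of $X_P$. For $x\in X_P$, the set
$\pi^{-1}(x)^P$ is the fiber of the $\Gamma_P$-covering $V_P\to X_P$,
and the image of $\nu_P$ is the invariant part. Since $\Sigma_W^P$ is
quasi-isomorphic to $\ep_P[d(P)]$, the restriction of $\Phi(M)$ to $X_P$
is $L[d(P)]$. Thus $\Phi(M)=\IC(X_P,L)$, and (3.1.1) is the desired
formula.

\ms\nin
{\bf 3.2.~Proof of Corollary~2.}
Let $k=\F_p$. Since $X$ is a cone, $\IH^j(X,k)$ is the cohomology in
degree $j-n$ of the stalk of $\IC(X_1,k)$ at the origin. By Corollary~1,
this stalk is $\nu_1\cdot(\wt C_{\bullet}(S^W;k)\otimes\ep_1)$.

The set $Y:=S^W\setminus W'$ is a subcomplex. If $p$ divides the order
of a subgroup $Q$, then $\sum_{g\in Q}\ep_1(g)=0$ in $k$, and $\nu_1$
annihilates $k[G/Q]\otimes\ep_1$. So the cells of $Y$ do not contribute,
and the stalk is
$$\nu_1\cdot\bigl(C_{\bullet}(S^W,Y;k)\otimes\ep_1\bigr).$$
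The terms of $C_{\bullet}(S^W,Y;k)$ are projective $kG$-modules. For
such modules the image of $\nu_1$ is the invariant part, and the higher
group cohomology vanishes. By Poincar\'e duality on $W'$, we have an
isomorphism in the derived category of $kG$-modules
$$C_{\bullet}(S^W,Y;k)\otimes\ep_1\cong\R\Gamma(W',k)[n].$$
Hence $\IH^j(X,k)$ is the equivariant cohomology $H^j_G(W',k)$. This
equals $H^j(W'/G,k)$, since the stabilizers on $W'$ have order prime
to $p$.

\ms\nin
{\bf 3.3.~Proof of Corollary~3.}
By (2.6), $\Perv^{\circ}(X,\Oc)$ is the module category of a finite
$\Oc$-algebra, its projective objects are the $\wt E$ with $E\in\Tc_d$,
and its simple objects are the $\IC(X_Q,L)$ with $L$ a simple
$k\Gamma_Q$-module. Since $\Oc$ is complete, projective covers give a
bijection between the simple objects and the indecomposable objects of
$\Tc_d$. This defines $E:=E_{Q,L}$.

Let $J$ be a $\Gamma_P$-stable lattice in $\chi$. Let $K$ be the
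invariant subobject of the perverse sheaf $\pi_*J_{V^P}[d(P)]$ under the
diagonal action of $\Gamma_P$. It is a torsion-free integral form of
$\IC(X_P,\chi)$, and it belongs to $\Perv^{\circ}(X,\Oc)$. By (2.4.1)
and (2.6.1), we have
$$\Hom(\wt E,K)=\Hom_{\Gamma_P}(h_P(E),J).$$
The reduction of $K$ is $K/\varpi K$, where $\varpi$ is a uniformizer.
The multiplicity of $\IC(X_Q,L)$ in it is
$\dim_k\Hom(\wt E,K/\varpi K)$. As $\wt E$ is projective, this is the
rank of $\Hom(\wt E,K)$. So the first assertion follows.

If $V=W\otimes_{\R}\C$, the $E_{Q,L}$ are the complexes
$B\otimes\Sigma_W$ with $B$ an indecomposable projective Mackey functor,
and $h_1(E_{Q,L})\otimes\ep_1=B^1$. The functor $B\mapsto B^1$ sends
$[S]$ to $\Oc[S]$. It is full, since $\Hom_G(\Oc[S],\Oc[S'])$ is spanned
by the orbits in $S\times S'$, which are admissible. A full additive
functor between Krull--Schmidt categories sends an indecomposable object
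to zero or to an indecomposable object, and it distinguishes those with
nonzero image. This gives the second assertion.

\ms\nin
{\bf 3.4.~Symmetric products.}
Let $G=\Sf_r$ and $V=(\C^m)^r$, so that $X$ is the $r$-fold symmetric
product of $\C^m$. Then $\Pc$ consists of the Young subgroups,
$W=(\R^m)^r$, and $(C)$ holds for $m\ge2$.

A diagram $S\leftarrow U\to S'$ defines an equivariant sheaf of complex
vector spaces on $S\times S'$, namely the direct image of the constant
sheaf on $U$. Composition in $\Bc$ corresponds to convolution. On an
orbit of $S\times S'$ with stabilizer $P$, the basis of $\Bc(S,S')$ is
sent to the permutation characters of $P$ induced from its Young
subgroups. By Young's rule these form a $\Z$-basis of the character ring
of $P$. So $\Bc$ is the convolution category of Grothendieck groups used
in [BM], and for $m=2$ Theorem~1 gives the equivalence proved there.

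In Corollary~2, the space $W'/G$ consists of the effective zero-cycles
of degree $r$ on $\R^m$ with all multiplicities less than $p$. For
instance, the intersection cohomology of the $r$-fold symmetric product
of $\C^2$ with coefficients in $\F_2$ is the mod 2 cohomology of the
braid group on $r$ strands.

\ms\nin
{\bf Remark~3.5.}
Let $G=\Z/3$ act on $V=\C^3$ by scalars, and let $A=\F_3$. Then
$\Pc=\{1,G\}$, and $(C)$ holds. The indecomposable projective Mackey
functors are $[G]$ and $[pt]$. By (1.6.1), we may replace $d$ by the
function $c$ with $c(1)=1$ and $c(G)=0$. The complex
$C:=([G]\to[pt])$, placed in degrees 1 and 0, is faithful of type $c$.
It is indecomposable, because $h_1(C)$ is indecomposable, $h_G(C)$ has
dimension one, and the Euler characteristics of $E^1$ and $E^G$ are
congruent modulo 3 for any $E\in\Kc$. The other indecomposable object of
$\Tc_c$ is $[G][1]$. The dimensions of the morphism spaces are the Euler
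characteristics of the Hom complexes. So the Cartan matrices of
$\Perv(X,A)$ and $\Mack(\Pc,A)$ are respectively
$$\begin{pmatrix}3&2\\2&3\end{pmatrix}\quad\hbox{and}\quad
\begin{pmatrix}3&1\\1&2\end{pmatrix}.$$
Thus the two categories are derived equivalent by Theorem~2, but they
are not equivalent.

\end{document}
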